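\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eend}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\FVect}{\mathrm{FVect}_\Bbbk}
\newcommand{\FCat}{\mathbf{FCat}_\Bbbk}
\newcommand{\Alg}{\mathbf{Alg}_\Bbbk}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\mods}[1]{\textup{mod-}#1}
\newcommand{\ACob}{\mathrm{ACob}_\calC}
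\newcommand{\bfACob}{\mathbf{ACob}_\calC}
\newcommand{\CCob}{\mathrm{CCob}}
\newcommand{\KTan}{\mathrm{KTan}}
\newcommand{\bfA}{\boldsymbol{A}}
\newcommand{\bfB}{\boldsymbol{B}}
\newcommand{\bfD}{\boldsymbol{D}}
\newcommand{\bfH}{\boldsymbol{H}}
\newcommand{\bfI}{\boldsymbol{I}}
\newcommand{\bfM}{\boldsymbol{M}}
\newcommand{\bfW}{\boldsymbol{W}}
\newcommand{\bfc}{\boldsymbol{c}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\bfw}{\boldsymbol{w}}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}

\begin{document}

\title{A Bimodule Construction of Non-Semisimple Extended TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of De Renzi: for every modular category $\mathcal{C}$, semisimple or not, the Kerler--Lyubashenko TQFT and the renormalized TQFT are restrictions of a single extended TQFT, defined on all admissible cobordisms, whose circle category is $\mathcal{C}$. We cap the boundary circles of a surface with discs labeled by a projective generator, and we regard the dual state space of the resulting closed surface as a bimodule. A dimension count shows that gluing surfaces amounts to tensoring bimodules. The extended TQFT consists of the functors represented by these bimodules. The proof needs neither the extended universal construction nor a completion procedure for linear categories.
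\end{abstract}

\maketitle

\section{Introduction}

Surgery presentations of $3$-manifolds turn a semisimple modular category into a TQFT (Topological Quantum Field Theory) \cite{T94}. For a modular category $\calC$ that need not be semisimple, there are two such constructions, both based on the adjoint end $\eend \in \calC$. Kerler and Lyubashenko \cite{KL01} keep their surfaces connected. In the formulation of \cite{BD21}, their theory is a functor $J_\eend : \CCob \to \calC$ on connected cobordisms between connected surfaces with one boundary circle. De Renzi, Gainutdinov, Geer, Patureau-Mirand, and Runkel \cite{DGGPR19} allow all closed surfaces, at the price of an admissibility condition on cobordisms. Using a modified trace, they obtain a symmetric monoidal functor $V_\eend : \ACob \to \FVect$, the renormalized TQFT.

Both sources lie in the $2$-category $\bfACob$ of admissible cobordisms with corners: we have $\CCob \subset \bfACob(\varnothing,S^1)$ and $\ACob = \bfACob(\varnothing,\varnothing)$. De Renzi recently proved that the two theories are parts of one ETQFT (Extended TQFT), with values in the $2$-category $\FCat$ of finitely complete linear categories \cite{D26}. Our purpose is to give a simpler proof of his theorem.

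\begin{introthm}[De Renzi]\label{T:main}
Let $\calC$ be a modular category over an algebraically closed field $\Bbbk$, and let $\eend$ be its adjoint end. There is a symmetric monoidal $2$-functor $\bfA : \bfACob \to \FCat$, with an equivalence $\bfA(S^1) \simeq \calC$, such that:
\begin{enumerate}
\item the restriction of $\bfA$ to $\CCob$ is naturally isomorphic to $J_\eend$;
\item the restriction of $\bfA$ to $\ACob$ is naturally isomorphic to $V_\eend$.
\end{enumerate}
\end{introthm}

As in \cite{D26}, restricting $\bfA$ to surfaces with source $\varnothing$ means evaluating the functors $\bfA(\bfSigma)$ at $\Bbbk \in \FVect \simeq \bfA(\varnothing)$. The theorem follows from Theorem~\ref{T:monoidality} and Propositions~\ref{P:renormalized} and \ref{P:KL}.

The proof in \cite{D26} starts from the extended universal construction, which makes functoriality automatic and monoidality hard. It requires a completion of linear categories that preserves existing limits, a criterion for a functor to become an equivalence after completion, an identification of the circle category, a description of the annulus as an end, and three density lemmas.

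We avoid these steps by writing down the answer. Let $R$ be the endomorphism algebra of a projective generator $G$ of $\calC$, and let $R_\Gamma$ be the tensor product of one copy of $R$ for each component of a closed $1$-manifold $\Gamma$. For a surface $\bfSigma : \Gamma \to \Gamma'$, let $\overline{\bfSigma}$ be obtained by capping all boundary circles with $G$-labeled discs. We set
\[
 \bfA(\Gamma) = \mods{R_\Gamma}, \qquad
 \bfA(\bfSigma) = \Hom_{R_\Gamma}\bigl(V_\eend(\overline{\bfSigma})^*,-\bigr).
\]
With this definition, the circle category is $\calC$, all functors are left exact, statement (2) holds, and monoidality is inherited from $V_\eend$. The substantial point is compatibility with the gluing of surfaces. It reduces to a statement about a single circle, Proposition~\ref{P:cut}, where we show that a linear map is injective and then compare dimensions. Statement (1) follows from the same proposition and the definitions of the two TQFTs, without any Kirby move. From quantum topology we use only those definitions and four published properties of the non-extended theory $V_\eend$. They are stated in Theorem~\ref{T:DGGPR}, and \cite{D26} relies on them too.

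Several ideas come from earlier work. Capping with labeled discs is the classical way to extract a modular functor from a TQFT \cite{T94}, and tensor product formulas for state spaces go back to \cite{BHMV95}. The closest precedent is due to Hofer and Runkel \cite{HR24}. They apply capping to $V_\eend$ and express gluing as a left exact coend, obtaining a $2$-functor on a source whose $2$-morphisms are mapping classes. Proposition~\ref{P:cut} is a variant of their gluing formula, with the cobordism read in the opposite direction. It also parallels excision for admissible skein modules \cite{BH24,RST24,MW24}. We prove it without using those results. Its injectivity step is the argument that De Renzi gives for the uniqueness part of the universal property of the annulus in \cite[Section~5.7]{D26}.

Other constructions of ETQFTs include \cite{D21}, which imposes admissibility on surfaces as well, \cite{L25}, which assumes a presentation of the cobordism $2$-category, and \cite{L26}, which treats semisimple categories directly by surgery. Theorem~\ref{T:main} is an existence statement, and we do not compare $\bfA$ with these $2$-functors or with the one built in \cite{D26}.

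\subsection{Structure of the paper}

Sections~\ref{S:algebra} and \ref{S:topology} contain standard algebra and the definitions of the cobordism categories. Section~\ref{S:TQFTs} recalls the two TQFTs and states the results we quote. The proof of Theorem~\ref{T:main} occupies Section~\ref{S:ETQFTs}.

\section{Algebraic preliminaries}\label{S:algebra}

This section records two standard lemmas, one for the dimension count and one for passing from bimodules to functors. All algebras and modules are finite-dimensional over $\Bbbk$, and $\mods{A}$ is the category of right $A$-modules. Essentially small categories are treated as small. Our $2$-categories and $2$-functors are weak, and symmetric monoidal ones are understood as in \cite{S11}. We write $\circ$ for horizontal composition, $\ast$ for vertical composition, and $\triangleright$, $\triangleleft$ for whiskering.

\subsection{Modular categories}

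Fix a \textit{modular category} $\calC$, that is, a finite ribbon category whose only transparent objects are direct sums of copies of $\one$. Its \textit{adjoint end} is $\eend = \int_{X \in \calC} X \otimes X^*$, with structure morphisms $i_X : \eend \to X \otimes X^*$. For a list $X = (X_1,\ldots,X_g)$, we put $i_X = i_{X_1} \otimes \cdots \otimes i_{X_g}$. Since $\otimes$ is exact, every family of morphisms to $\bigotimes_j (X_j \otimes X_j^*)$ that is dinatural in each $X_j$ factors uniquely through the family $i_X$.

Fix also a projective generator $G$, and let $R = \End_\calC(G)$. We use the following facts.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A:generator} The functor $\calC(G,-) : \calC \to \mods{R}$ is an equivalence. Projective objects are injective, and they are closed under duals and under tensoring with arbitrary objects. The identity of a projective object is a finite sum of morphisms that factor through $G$. See \cite[Sections~1.8, 4.2, and 6.1]{EGNO15}.
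\item\label{A:trace} The projective objects carry a non-zero modified trace $\rmt$. The form $\rmt_G : R \to \Bbbk$ is cyclic, and for every $X \in \calC$ the pairing $(a,x) \mapsto \rmt_G(a \circ x)$ on $\calC(X,G) \times \calC(G,X)$ is non-degenerate. See \cite[Theorem~5.5 and Corollary~5.6]{GKP18}.
\item\label{A:end} The morphism $i_G$ is the joint kernel of the endomorphisms $r \otimes \id - \id \otimes r^*$ of $G \otimes G^*$, for $r \in R$. See \cite[Corollary~5.1.8]{KL01} for the dual statement. In particular, $i_G^{\otimes g}$ is a monomorphism.
\end{enumerate}

If a vector space $W$ carries two operators $r_+$ and $r_-$ for every $r \in R$, we set
\[
 Z(W) = \{ w \in W \mid r_+ w = r_- w \text{ for all } r \in R \}.
\]

\begin{lemma}\label{L:centers}
Let $r_+$ act by $r$ on $G$, and let $r_-$ act by $r^*$ on $G^*$. For all $Y,Y' \in \calC$, we have
\begin{align}
 Z\bigl(\calC(\one,Y \otimes G \otimes G^*)\bigr) &\cong \calC(\one,Y \otimes \eend), \label{E:nonseparating} \\
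 Z\bigl(\calC(\one,Y \otimes G) \otimes \calC(\one,Y' \otimes G^*)\bigr) &\cong \calC(\one,Y \otimes Y'). \label{E:separating}
\end{align}
\end{lemma}

\begin{proof}
The first isomorphism follows from \ref{A:end}, because $\calC(\one,Y \otimes -)$ is left exact. For the second, duality and \ref{A:trace} identify the tensor product on the left with
\[
 \calC(Y^*,G) \otimes \calC(G,Y') \cong \Hom_\Bbbk\bigl(\calC(G,Y^*),\calC(G,Y')\bigr),
\]
where $a \otimes b$ corresponds to $x \mapsto \rmt_G(a \circ x)\, b$. By cyclicity, the two operators become $(r_+\varphi)(x) = \varphi(x \circ r)$ and $(r_-\varphi)(x) = \varphi(x) \circ r$. So $Z$ consists of the $R$-linear maps, and \ref{A:generator} identifies it with $\calC(Y^*,Y') \cong \calC(\one,Y \otimes Y')$.
\end{proof}

\subsection{Bimodules and left exact functors}\label{S:bimodules}

The $2$-category $\FCat$ consists of finitely complete small linear categories, left exact linear functors, and natural transformations. It is symmetric monoidal, with unit $\FVect$. Its tensor product is Kelly's product $\boxtimes$, the universal target for bilinear functors that are left exact in each variable.

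The Morita $2$-category $\Alg$ has algebras as objects, $(A',A)$-bimodules as $1$-morphisms $A \to A'$, and bimodule maps as $2$-morphisms. Composition is the relative tensor product, and $\otimes_\Bbbk$ makes $\Alg$ symmetric monoidal \cite{S10}. We write $\Alg^\co$ for the result of reversing its $2$-morphisms.

To describe coherence data, call a bimodule \textit{elementary} if it comes with an element $x$ that generates it freely on each side. The rule $x a = \varphi(a) x$ then defines an algebra isomorphism $\varphi$, and every algebra isomorphism arises in this way. Two elementary bimodules with the same $\varphi$ are related by a unique isomorphism that preserves generators. Composites, tensor products, and inverses of elementary bimodules are elementary. The structural $1$-morphisms of $\Alg$ are the elementary bimodules of the associativity, unit, and flip isomorphisms of algebras. Its structural $2$-morphisms between elementary bimodules preserve generators.

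The next lemma belongs to Eilenberg--Watts theory, compare with \cite{LF12,FSS16}.

\begin{lemma}\label{L:Mod}
The assignments $A \mapsto \mods{A}$ and $B \mapsto \Hom_A(B,-)$ define a symmetric monoidal $2$-functor $\Mod : \Alg^\co \to \FCat$.
\end{lemma}

\begin{proof}
The functor $\Hom_A(B,-)$ is left exact and contravariant in $B$, and the tensor-hom adjunction makes $\Mod$ a $2$-functor.

Finitely presented modules form the free finite cocompletion of an algebra. Dually, for every finitely complete linear category $\calD$, evaluation at the injective cogenerator $A^*$ identifies left exact functors $\mods{A} \to \calD$ with objects of $\calD$ carrying an action of $A$. Functors on $\mods{A_1} \times \mods{A_2}$ that are left exact in each variable therefore correspond to objects with an action of $A_1 \otimes A_2$. Since $A_1^* \otimes A_2^* = (A_1 \otimes A_2)^*$, tensoring over $\Bbbk$ gives an equivalence
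\[
 (\mods{A_1}) \boxtimes (\mods{A_2}) \simeq \mods{(A_1 \otimes A_2)}.
\]
It is pseudonatural through the canonical isomorphisms
\[
 \Hom_{A_1}(B_1,X_1) \otimes \Hom_{A_2}(B_2,X_2) \cong \Hom_{A_1 \otimes A_2}(B_1 \otimes B_2,X_1 \otimes X_2).
\]
The remaining coherence data are the associator, the unitors, and the flip of vector spaces. By the universal property of $\boxtimes$, the axioms can be tested on objects $X_1 \boxtimes \cdots \boxtimes X_n$, where they follow from coherence in $\FVect$.
\end{proof}

\section{Topological preliminaries}\label{S:topology}

We now recall the source categories, with the conventions of \cite[Section~3]{D26}. All manifolds are compact and oriented.

\subsection{Admissible cobordisms}\label{S:cobordisms}

A \textit{bichrome graph} is a ribbon graph with a blue part, labeled by objects and morphisms of $\calC$, and an unlabeled red part. The red edges form closed cycles, which may be attached to the blue part by unlabeled bichrome coupons \cite[Section~3.1]{DGGPR19}. A graph is \textit{blue} if it has no red edge. It is \textit{admissible} if it has an edge with a projective label.

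The $2$-category $\bfACob$ has the following cells.
\begin{itemize}
\item Objects are closed $1$-manifolds $\Gamma$.
\item A $1$-morphism $\bfSigma = (\Sigma,P,L)$ is a $2$-dimensional cobordism, with a finite set $P$ of signed framed points labeled by objects of $\calC$, and with a Lagrangian $L \subset H_1(\Sigma)$.
\item A $2$-morphism $\bfM = (M,T,n)$ is a $3$-dimensional cobordism with corners, with a bichrome graph $T$ ending on the marked points, and with an integer $n$ called its \textit{signature}. It is taken up to diffeomorphism. In each component of $M$ that misses the outgoing surface, $T$ must be admissible.
\end{itemize}
Both compositions are given by gluing. Signatures add, except that a vertical composite of $\bfM : \bfSigma \Rightarrow \bfSigma'$ and $\bfM' : \bfSigma' \Rightarrow \bfSigma''$ is corrected by the Maslov index of three Lagrangians in $H_1(\Sigma')$. These are the push-forward of $L$ along $M$, the Lagrangian $L'$, and the pull-back of $L''$ along $M'$. We only need to know that this correction vanishes if two of the three coincide, or if all components of $\Sigma'$ have genus zero.

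Disjoint union makes $\bfACob$ symmetric monoidal. The structural $1$-morphisms are the mapping cylinders $\bfI_f$ of the diffeomorphisms $f$ that rebracket and permute components. The structural $2$-morphisms are mapping cylinders, of signature zero, of the diffeomorphisms that rebracket, permute components, and absorb collars. We set $\ACob = \bfACob(\varnothing,\varnothing)$.

We will assume that each component of each object comes with an orientation-preserving parametrization by $S^1$. Nothing is lost: forgetting parametrizations is surjective on objects and is the identity on morphism categories, so it is an equivalence of symmetric monoidal $2$-categories \cite[Theorem~2.25]{S11}.

\subsection{Kirby tangles in handlebodies}\label{S:Kirby}

The category $\CCob$ consists of the connected undecorated surfaces and cobordisms in $\bfACob(\varnothing,S^1)$. It has the following description.

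Let $M_g \subset \mathbb{R}^3$ be the cylinder $D^2 \times I$ with $g$ one-handles attached to its bottom. Its bottom face $\Sigma_g$ has genus $g$. Let $\bfSigma_g \in \CCob$ be this surface with the Lagrangian $L_g = \ker(H_1(\Sigma_g) \to H_1(M_g))$. A \textit{Kirby tangle} $K : g \to g'$ is a framed tangle in $M_g$ made of a link $C(K)$ and of $g'$ arcs, the $j$th of which joins the $(2j)$th to the $(2j-1)$th of $2g'$ standard points on the top disc. It is a \textit{top tangle} if $C(K)$ is empty.

The composite $K' \ast K$ is formed by replacing a neighborhood of the $j$th arc of $K$ with the $j$th handle of $M_{g'}$, together with the strands of $K'$ in it, and by stacking the rest of $K'$ on top. The identity $\id_g$ has one arc running straight through each handle.

Drilling out the arcs of $K$ and performing surgery on $C(K)$ gives a cobordism $M(K)$ from $\Sigma_g$ to $\Sigma_{g'}$. Let $\sigma(K)$ be the signature of the linking matrix of $C(K)$. Kirby tangles modulo signature-preserving Kirby moves form a category $\KTan$, and
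\[
 \chi : \KTan \to \CCob, \qquad \chi(g) = \bfSigma_g, \qquad \chi(K) = (M(K),\varnothing,\sigma(K)),
\]
is an equivalence \cite[Proposition~4.2]{BD21}.

\section{Topological Quantum Field Theories}\label{S:TQFTs}

Here we recall the two theories that appear in Theorem~\ref{T:main}. Both depend on an integral form $\lambda : \eend \to \one$, and the second also depends on $\rmt$. We normalize these as in \cite[Section~4]{D26}. From now on, we write $J$ and $V$ for $J_\eend$ and $V_\eend$.

\subsection{Kerler--Lyubashenko TQFT}

Let $F$ be the Reshetikhin--Turaev functor on blue graphs in $D^2 \times I$ \cite{T94}. For a Kirby tangle $K : g \to g'$ and a list of objects $X = (X_1,\ldots,X_{g'})$, let $K_X$ be the bichrome graph in which the $j$th arc is blue with label $X_j$ and $C(K)$ is red.

Suppose first that $K$ is a top tangle, drawn so that it meets each handle in parallel strands. Let $\underline{K}_X$ be the part of $K_X$ in $D^2 \times I$. Let $Y = (Y_1,\ldots,Y_g)$, where $Y_j$ is the tensor product of the labels of the strands in the $j$th handle, dualized according to their orientations. Then $J(K) : \eend^{\otimes g} \to \eend^{\otimes g'}$ is defined by
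\begin{equation}\label{E:J_top}
 i_X \circ J(K) = F(\underline{K}_X) \circ i_Y \quad \text{for all } X.
\end{equation}
An arbitrary Kirby tangle $K$ is obtained from some top tangle $\tilde{K} : g \to g'+h$ by closing its last $h$ arcs, and one sets
\begin{equation}\label{E:J_Kirby}
 J(K) = (\id \otimes \lambda^{\otimes h}) \circ J(\tilde{K}).
\end{equation}
This defines a functor $J : \KTan \to \calC$ \cite{KL01,BD21}, which is regarded as a functor on $\CCob$ through $\chi$.

\subsection{Renormalized Kerler--Lyubashenko TQFT}\label{S:renormalized}

The same recipe extends $F$ to bichrome graphs in $D^2 \times I$ \cite[Section~3.1]{DGGPR19}. Each red cycle is opened into an arc with adjacent endpoints on the top disc and given a variable label. Its bichrome coupons receive the corresponding structure morphisms of the end or of the dual coend. The resulting dinatural family defines a morphism with one extra factor $\eend$ in its target for each cycle, and $\lambda$ is applied to these factors.

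Let $\bfM = (M,T,n)$ be closed, connected, and admissible. Present $M$ by surgery on a red link $U \subset S^3$ of signature $n$. If $U \cup T$ is the closure of a graph $T_Q$ with one input and one output, both labeled by a projective object $Q$, then
\begin{equation}\label{E:invariant}
 J'(\bfM) = \rmt_Q(F(T_Q))
\end{equation}
is an invariant of $\bfM$ \cite[Theorem~3.8]{DGGPR19}. It is extended multiplicatively to disconnected manifolds.

For $\bfSigma \in \ACob$, the formula $\langle \bfM',\bfM \rangle = J'(\bfM' \ast \bfM)$ pairs the vector spaces freely generated by the morphisms $\bfM' : \bfSigma \to \varnothing$ and $\bfM : \varnothing \to \bfSigma$. Their quotients by the radicals of this pairing are denoted $V'(\bfSigma)$ and $V(\bfSigma)$, respectively. Gluing makes $V$ a covariant functor and $V'$ a contravariant one.

\begin{theorem}[\cite{DGGPR19}]\label{T:DGGPR}
The following statements hold.
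\begin{enumerate}[label=\textup{(V\arabic*)}]
\item\label{V:monoidal} The functors $V$ and $V'$ take values in $\FVect$, so that $V' = V^*$. They are symmetric monoidal, with structure isomorphisms given by disjoint union of cobordisms.
\item\label{V:skein} Changing $n$ multiplies $V(M,T,n)$ by a non-zero scalar. Moreover, let $T_1,\ldots,T_k \subset M$ agree outside an embedded cylinder $D^2 \times I$ and be blue inside it. Assume that the component of $M$ containing the cylinder meets the outgoing boundary, or has a projective edge that does not lie entirely in the cylinder. Then every linear relation among the morphisms $F(T_j \cap (D^2 \times I))$ also holds among the maps $V(M,T_j,n)$.
\item\label{V:span} If $\bfSigma$ is connected and $M$ is any connected cobordism from $\Sigma$ to $\varnothing$, then $V'(\bfSigma)$ is spanned by the classes $[M,T,0]$ with $T$ admissible and blue.
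\item\label{V:states} Let $\bfSigma$ be connected of genus $g$, and let $X_1,\ldots,X_k$ be its labels, dualized at negative points. There is an isomorphism
\[
 \calC(\one,\eend^{\otimes g} \otimes X_1 \otimes \cdots \otimes X_k) \cong V(\bfSigma)
\]
that is natural in each $X_j$. For $g=0$, it sends $x$ to the ball with a single coupon labeled by $x$.
\end{enumerate}
\end{theorem}

In \cite{DGGPR19}, \ref{V:monoidal} is Theorem~4.12, and \ref{V:skein} and \ref{V:span} are given by the definition of the invariant, Proposition~4.11, and the red-to-blue Lemma~4.5. Statement \ref{V:states} is Proposition~4.17, see also \cite[Section~2.3]{DGGPR20}. Its isomorphism sends $x$ to a graph in a handlebody in which a coupon labeled by $x$ is joined to each marked point, so naturality follows from \ref{V:skein}. Those papers impose admissibility relative to the incoming boundary and work with the coend $\eend^*$. Like \cite{D26}, we read their cobordisms backwards, which exchanges $V$ and $V'$.

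\section{Extended TQFTs}\label{S:ETQFTs}

This section proves Theorem~\ref{T:main}. We first determine what happens to a state space when the surface is cut along a circle. We then build a symmetric monoidal $2$-functor to $\Alg^\co$, compose it with $\Mod$, and identify the two restrictions.

\subsection{Cutting along a circle}

Let $p$ be a marked point of $\bfSigma \in \ACob$ with label $G$. For $r \in R$, insert a coupon labeled by $r$ in the strand $p \times I$ of the identity cylinder, following the orientation of the strand. Let $r_p$ be the induced endomorphism of $V(\bfSigma)$. By \ref{V:skein}, the transposes of these operators make $V'(\bfSigma)$ a right $R$-module if $p$ is positive, and a left $R$-module if $p$ is negative. Actions at distinct points commute.

\begin{definition}
Let $\bfSigma = (\Sigma,P,L) \in \ACob$, and let $\gamma \subset \Sigma \smallsetminus P$ be a simple closed curve. A \textit{cut along $\gamma$} is a morphism $\bfW : \bfSigma \to \bfSigma_\gamma$ obtained from $(\Sigma \times I,P \times I)$ by attaching a $2$-handle along $\gamma \times \{1\}$ and adding its cocore as an edge labeled by $G$. The framing and orientation of this edge, the signature of $\bfW$, and the Lagrangian of $\bfSigma_\gamma$ are arbitrary.
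\end{definition}

The ends of the cocore are a positive and a negative point of $\bfSigma_\gamma$. They define operators $r_+$ and $r_-$ on $V(\bfSigma_\gamma)$, and an $R$-bimodule structure on $V'(\bfSigma_\gamma)$.

\begin{proposition}\label{P:cut}
For every cut $\bfW$, the map $V(\bfW)$ is an isomorphism from $V(\bfSigma)$ onto $Z(V(\bfSigma_\gamma))$. Equivalently, $V'(\bfW) : V'(\bfSigma_\gamma) \to V'(\bfSigma)$ is surjective, and its kernel is spanned by the vectors $rb - br$ with $r \in R$ and $b \in V'(\bfSigma_\gamma)$.
\end{proposition}

\begin{proof}
Cylinders that change the Lagrangian are invertible and commute with $r_\pm$, and the signature only contributes a non-zero scalar. So we may take all Lagrangians to be direct sums over components. By \ref{V:monoidal}, we may then assume that $\Sigma$ is connected.

\textit{The image lies in $Z$.} Sliding a coupon from one end of the cocore to the other gives $r_+ V(\bfW) = r_- V(\bfW)$.

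\textit{The map is injective.} We show that $V'(\bfW)$ is surjective. Glue any connected $3$-manifold $N$ bounded by $\Sigma_\gamma$ to the support of $\bfW$. The result is a connected cobordism $M$ from $\Sigma$ to $\varnothing$. By \ref{V:span}, it suffices to show that $[M,T,0]$ lies in the image for every admissible blue graph $T$.

After an isotopy, $T$ meets $\Sigma \times I$ in $P \times I$, and it meets the handle in strands parallel to the cocore. Since $M$ is connected, we can push a finger of a projective edge through the handle. The part of $T$ in the handle then evaluates to $\id_Q$ for a projective object $Q$. Use \ref{A:generator} to write $\id_Q = \sum_j a_j \circ b_j$, with $b_j : Q \to G$ and $a_j : G \to Q$. By \ref{V:skein}, we get $[M,T,0] = \sum_j [M,T_j,0]$, where $T_j$ has coupons $b_j$ and $a_j$ joined by one $G$-labeled edge along the cocore. Once these coupons are pushed into $N$, the cobordism $(M,T_j,0)$ factors through $\bfW$. The other factor is admissible, because it contains an edge labeled by $G$.

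\textit{The dimensions agree.} Suppose that $\gamma$ does not separate $\Sigma$. Then $\bfSigma_\gamma$ is connected, with one handle fewer and two more marked points. By \ref{V:states} and the braiding, there is an object $Y$ such that
\[
 V(\bfSigma) \cong \calC(\one,Y \otimes \eend), \qquad
 V(\bfSigma_\gamma) \cong \calC(\one,Y \otimes G \otimes G^*).
\]
Suppose instead that $\gamma$ separates $\Sigma$. Let $Y$ and $Y'$ be the tensor products of the labels and of one copy of $\eend$ per handle on the two sides of $\gamma$, with $Y$ on the side of the new positive point. By \ref{V:monoidal} and \ref{V:states},
\[
 V(\bfSigma) \cong \calC(\one,Y \otimes Y'), \qquad
 V(\bfSigma_\gamma) \cong \calC(\one,Y \otimes G) \otimes \calC(\one,Y' \otimes G^*).
\]
In both cases, naturality in the labels identifies $r_\pm$ with the operators of Lemma~\ref{L:centers}. Equations~\eqref{E:nonseparating} and \eqref{E:separating} give $\dim Z(V(\bfSigma_\gamma)) = \dim V(\bfSigma)$.
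\end{proof}

\subsection{Bimodules of capped surfaces}

For a set $P$ of marked points on the horizontal diameter of $D^2$, let $\bfD(P) : \varnothing \to S^1$ be the corresponding decorated disc. Write $\bfD$ for the disc with one positive $G$-labeled point at its center. For an object $\Gamma$, let $\bfD_\Gamma : \varnothing \to \Gamma$ consist of one copy of $\bfD$ for each component. Let $\bfD_\Gamma^\dagger : \Gamma \to \varnothing$ be obtained by reversing the orientations of the discs and of their points.

The cylinders $\bfD_\Gamma \times I$, with their $G$-labeled axes and with signature zero, can be read as $2$-morphisms in three ways:
\[
 \bfw_\Gamma : \id_\Gamma \Rightarrow \bfD_\Gamma \circ \bfD_\Gamma^\dagger, \qquad
 \bfe_\Gamma : \bfD_\Gamma^\dagger \circ \bfD_\Gamma \Rightarrow \id_\varnothing, \qquad
 \bfc_\Gamma : \id_\varnothing \Rightarrow \bfD_\Gamma^\dagger \circ \bfD_\Gamma.
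\]
The first is a union of $2$-handles with labeled cocores. The other two are unions of balls with labeled diameters, which we call \textit{standard balls}. All three are admissible, since $G$ is projective. We omit the subscript when $\Gamma = S^1$. Cancelling each $2$-handle against a ball gives
\begin{equation}\label{E:zigzag}
\begin{aligned}
 (\bfD_\Gamma \triangleright \bfe_\Gamma) \ast (\bfw_\Gamma \triangleleft \bfD_\Gamma) &= \id_{\bfD_\Gamma}, \\
 (\bfe_\Gamma \triangleleft \bfD_\Gamma^\dagger) \ast (\bfD_\Gamma^\dagger \triangleright \bfw_\Gamma) &= \id_{\bfD_\Gamma^\dagger}.
\end{aligned}
\end{equation}
There is no Maslov correction, because all surfaces involved have genus zero.

For $f \in \calC(F(P),G)$, let $\bfD(f) : \bfD(P) \Rightarrow \bfD$ be the cylinder with a single coupon labeled by $f$, and put
\[
 \beta(f) = [\bfe \ast (\bfD^\dagger \triangleright \bfD(f))] \in V'(\bfD^\dagger \circ \bfD(P)).
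\]

\begin{lemma}\label{L:sphere}
The map $\beta : \calC(F(P),G) \to V'(\bfD^\dagger \circ \bfD(P))$ is a linear isomorphism.
\end{lemma}

\begin{proof}
By \ref{V:states} and duality, balls with one coupon $x$ identify $\calC(G,F(P))$ with $V(\bfD^\dagger \circ \bfD(P))$. By Equation~\eqref{E:invariant}, such a ball pairs with $\beta(f)$ to give $\rmt_G(f \circ x)$. This pairing is non-degenerate by \ref{A:trace}.
\end{proof}

For an object $\Gamma$, a $1$-morphism $\bfSigma : \Gamma \to \Gamma'$, and a $2$-morphism $\bfM$ between two such $1$-morphisms, we define
\begin{align*}
 \bfB(\Gamma) &= R_\Gamma = R^{\otimes \pi_0(\Gamma)}, \\
 \bfB(\bfSigma) &= V'(\bfD_{\Gamma'}^\dagger \circ \bfSigma \circ \bfD_\Gamma), \\
 \bfB(\bfM) &= V'(\bfD_{\Gamma'}^\dagger \triangleright \bfM \triangleleft \bfD_\Gamma).
\end{align*}
The actions at the centers of the caps make $\bfB(\bfSigma)$ an $(R_{\Gamma'},R_\Gamma)$-bimodule. By the interchange law, $\bfB(\bfM)$ is a bimodule map. It is contravariantly functorial in $\bfM$.

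Let $\bfSigma' : \Gamma' \to \Gamma''$ be another $1$-morphism. Horizontal composition of closed surfaces is disjoint union, so \ref{V:monoidal} gives
\[
 \bfB(\bfSigma') \otimes \bfB(\bfSigma) \cong V'(\bfD_{\Gamma''}^\dagger \circ \bfSigma' \circ \bfD_{\Gamma'} \circ \bfD_{\Gamma'}^\dagger \circ \bfSigma \circ \bfD_\Gamma).
\]
Following this with $V'\bigl((\bfD_{\Gamma''}^\dagger \circ \bfSigma') \triangleright \bfw_{\Gamma'} \triangleleft (\bfSigma \circ \bfD_\Gamma)\bigr)$, we obtain an $(R_{\Gamma''},R_\Gamma)$-bimodule map
\[
 m : \bfB(\bfSigma') \otimes \bfB(\bfSigma) \to \bfB(\bfSigma' \circ \bfSigma).
\]
Geometrically, $m$ glues two $3$-manifolds along the caps of $\Gamma'$. We also define $u : R_\Gamma \to \bfB(\id_\Gamma)$ by $u(r) = [\bfe_\Gamma]\, r$.

\begin{proposition}\label{P:2-functor}
The maps $m$ and $u$ induce bimodule isomorphisms
\[
 \bfB(\bfSigma') \otimes_{R_{\Gamma'}} \bfB(\bfSigma) \cong \bfB(\bfSigma' \circ \bfSigma), \qquad R_\Gamma \cong \bfB(\id_\Gamma),
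\]
which make $\bfB : \bfACob \to \Alg^\co$ a $2$-functor.
\end{proposition}

\begin{proof}
The cobordism that defines $m$ is a composite of cuts, one for each component of $\Gamma'$. Each cut commutes with the actions at the marked points that are already present. Applying Proposition~\ref{P:cut} once for each component, we find that $m$ is surjective, and that its kernel is spanned by the vectors $b'r \otimes b - b' \otimes rb$, with $r$ in one of the tensor factors of $R_{\Gamma'}$. These factors generate $R_{\Gamma'}$, which gives the first isomorphism.

Sliding coupons along diameters shows that $r\,[\bfe_\Gamma] = [\bfe_\Gamma]\, r$, so $u$ is a bimodule map. It is bijective by Lemma~\ref{L:sphere} and \ref{V:monoidal}.

By the interchange law, $m$ is natural with respect to $2$-morphisms in both variables. It is associative for the same reason: for $\bfSigma'' : \Gamma'' \to \Gamma'''$, both maps from $\bfB(\bfSigma'') \otimes \bfB(\bfSigma') \otimes \bfB(\bfSigma)$ to $\bfB(\bfSigma'' \circ \bfSigma' \circ \bfSigma)$ are induced by capping the $2$-morphism
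\[
 \id_{\bfSigma''} \circ \bfw_{\Gamma''} \circ \id_{\bfSigma'} \circ \bfw_{\Gamma'} \circ \id_{\bfSigma}.
\]
Finally, Equation~\eqref{E:zigzag} gives $m(b \otimes [\bfe_\Gamma]) = b = m([\bfe_{\Gamma'}] \otimes b)$ for $b \in \bfB(\bfSigma)$, after absorbing collars. These are the unit axioms.
\end{proof}

\subsection{Symmetric monoidality}

We define
\[
 \bfA = \Mod \circ \bfB : \bfACob \to \FCat.
\]

\begin{theorem}\label{T:monoidality}
The $2$-functor $\bfA$ is symmetric monoidal, and $\calC(G,-)$ is an equivalence from $\calC$ to $\bfA(S^1)$.
\end{theorem}

\begin{proof}
Since $\bfA(S^1) = \mods{R}$, the second claim is \ref{A:generator}. By Lemma~\ref{L:Mod}, it remains to make $\bfB$ symmetric monoidal.

\textit{Mapping cylinders.} Let $f : \Gamma \to \Gamma'$ be a diffeomorphism that preserves parametrizations. Capping $\bfI_f$ gives the same spheres as capping $\id_\Gamma$. Hence $\bfB(\bfI_f)$ is elementary. Its generator $e_f$ is the class of a union of standard balls, and its algebra isomorphism $R_\Gamma \to R_{\Gamma'}$ is induced by $\pi_0(f)$. By Equation~\eqref{E:zigzag}, the maps $m(e_f \otimes -)$ and $m(- \otimes e_f)$ are induced by the diffeomorphisms of capped surfaces that absorb the collar $\bfI_f$.

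\textit{Products and unit.} We have $R_\varnothing = \Bbbk$. Let $\mu_{\Gamma,\Gamma'}$ be the elementary bimodule of the canonical isomorphism $R_\Gamma \otimes R_{\Gamma'} \cong R_{\Gamma \sqcup \Gamma'}$. By \ref{V:monoidal}, the maps
\[
 \mu_{\bfSigma,\bfSigma'} : \bfB(\bfSigma) \otimes \bfB(\bfSigma') \to \bfB(\bfSigma \sqcup \bfSigma'), \qquad
 [\bfM] \otimes [\bfM'] \mapsto [\bfM \sqcup \bfM'],
\]
are bijective, equivariant, and natural with respect to $2$-morphisms. They are compatible with $m$ and $u$, because $\bfw_{\Gamma \sqcup \Gamma'} = \bfw_\Gamma \sqcup \bfw_{\Gamma'}$ and $\bfe_{\Gamma \sqcup \Gamma'} = \bfe_\Gamma \sqcup \bfe_{\Gamma'}$. So $\mu$ is a pseudonatural equivalence.

\textit{Modifications.} We need four invertible modifications, for associativity, the two units, and the symmetry. Each component must compare two composites built from $\mu_{\Gamma,\Gamma'}$, from bimodules $\bfB(\bfI_f)$, and from structural $1$-morphisms of $\Alg$. Both composites are elementary. Their algebra isomorphisms agree, since they come from the same bijection between sets of circles. We choose the isomorphism that preserves generators.

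To check the modification condition, remove the elementary factors by means of their generators, and evaluate $m$ on mapping cylinders as above. In the case of associativity, the two maps to be compared then send $[\bfM] \otimes [\bfM'] \otimes [\bfM'']$ to the classes of $\bfM \sqcup (\bfM' \sqcup \bfM'')$ and of $(\bfM \sqcup \bfM') \sqcup \bfM''$, the latter with its boundary rebracketed. These cobordisms are diffeomorphic relative to their boundary, so the maps agree. The other three cases compare, in the same way, $\varnothing \sqcup \bfM$ and $\bfM \sqcup \varnothing$ with $\bfM$, and $\bfM \sqcup \bfM'$ with $\bfM' \sqcup \bfM$.

\textit{Axioms.} Each remaining axiom is indexed by a tuple of objects, and equates two pasting composites between elementary bimodules. Every cell in these composites preserves generators. For the four modifications and for the structural cells of $\Alg$, this holds by definition. For $m$, $u$, $\mu_{\bfSigma,\bfSigma'}$, and the images of the structural cells of $\bfACob$, it holds because absorbing collars, taking disjoint unions, and permuting components all carry unions of standard balls to unions of standard balls. Two bimodule maps that agree on a generator are equal, so all the axioms hold.
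\end{proof}

\subsection{Relation between TQFTs}

We have $\bfA(\varnothing) = \FVect$. For every $\bfSigma : \varnothing \to \Gamma$, the definition of $\bfA$ gives an isomorphism
\begin{equation}\label{E:restriction}
 \bfA(\bfSigma)(\Bbbk) = \bfB(\bfSigma)^* \cong V(\bfD_\Gamma^\dagger \circ \bfSigma),
\end{equation}
which is natural in $\bfSigma$. On the right, $R_\Gamma$ acts by the operators $r_p$ at the centers of the caps. Taking $\Gamma = \varnothing$, we obtain statement (2) of Theorem~\ref{T:main}.

\begin{proposition}\label{P:renormalized}
The restriction of $\bfA$ to $\ACob$ is naturally isomorphic to $V$. \qed
\end{proposition}

We turn to $\Gamma = S^1$. A \textit{decorated tangle of genus $g$} is a pair $(K,T)$, where $K : 0 \to g$ is a Kirby tangle in $D^2 \times I$, and $T$ is a bichrome graph in its complement whose only endpoint is the marked point of the bottom disc $\bfD$. Such a pair determines a $2$-morphism $\bfM(K,T) = (M(K),T,\sigma(K)) : \bfD \Rightarrow \bfSigma_g$, and hence a vector
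\[
 v(K,T) = [(\bfD^\dagger \triangleright \bfM(K,T)) \ast \bfc] \in V(\bfD^\dagger \circ \bfSigma_g).
\]
By dinaturality, it also determines a morphism $\theta(K,T) \in \calC(G,\eend^{\otimes g})$ satisfying
\begin{equation}\label{E:theta}
 i_X \circ \theta(K,T) = F(K_X \cup T) \quad \text{for all } X = (X_1,\ldots,X_g).
\end{equation}

\begin{lemma}\label{L:Theta}
There is an isomorphism of right $R$-modules
\[
 \Theta_g : V(\bfD^\dagger \circ \bfSigma_g) \to \calC(G,\eend^{\otimes g})
\]
that sends $v(K,T)$ to $\theta(K,T)$ for every decorated tangle. The vectors $v(K,T)$ span its source.
\end{lemma}

\begin{proof}
Closed components and signatures only contribute scalars, so the source is spanned by connected cobordisms, each with a signature of our choice. Any such manifold can be viewed as a connected cobordism with corners from $D^2$ to $\Sigma_g$. Since $\chi$ is full, it has the form $M(K)$, and its graph can be pushed off the surgery solid tori. This proves the last claim.

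Let $\bfH : \bfSigma_g \Rightarrow \bfD(P)$ be the handlebody $M_g$, with signature zero, containing the tangle $\id_g$ with all arcs labeled by $G$. Here $F(P) = (G \otimes G^*)^{\otimes g}$. Seen from $\Sigma_g$, the handles of $M_g$ are $2$-handles whose cocores are these arcs. So $\bfD^\dagger \triangleright \bfH$ is a composite of $g$ cuts. By Proposition~\ref{P:cut} and Lemma~\ref{L:sphere}, every vector of $V'(\bfD^\dagger \circ \bfSigma_g)$ has the form
\[
 \beta_g(f) = V'(\bfD^\dagger \triangleright \bfH)(\beta(f)), \qquad f \in \calC((G \otimes G^*)^{\otimes g},G).
\]

Gluing $\bfH$ to $\bfM(K,T)$ fills the drilled tunnels back in, and it places a $G$-labeled edge along each arc of $K$. There is no Maslov correction, because the Lagrangian pulled back along $\bfH$ is $L_g$. Closing up with $\bfc$ and $\beta(f)$ therefore gives the manifold obtained from $S^3$ by surgery on $C(K)$, with signature $\sigma(K)$. Equations~\eqref{E:invariant} and \eqref{E:theta} yield
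\[
 \langle \beta_g(f),v(K,T) \rangle = \rmt_G\bigl(f \circ i_G^{\otimes g} \circ \theta(K,T)\bigr).
\]
By \ref{A:trace} and \ref{A:end}, a linear combination of vectors $v(K,T)$ thus vanishes exactly when the same combination of morphisms $\theta(K,T)$ does. Hence $\Theta_g$ is well defined and injective. It is bijective because its source and target have the same dimension, by \ref{V:states}. It is $R$-linear because $r$ acts on $v(K,T)$ by inserting a coupon at the endpoint of $T$, which replaces $\theta(K,T)$ with $\theta(K,T) \circ r$.
\end{proof}

\begin{proposition}\label{P:KL}
Under the equivalence $\calC(G,-) : \calC \to \bfA(S^1)$, the restriction of $\bfA$ to $\CCob$ is naturally isomorphic to $J$.
\end{proposition}

\begin{proof}
By Equation~\eqref{E:restriction} and Lemma~\ref{L:Theta}, it suffices to prove that $\Theta_g$ is natural in $g \in \KTan$. Let $K' : g \to g'$ be a Kirby tangle, and let $(K,T)$ be a decorated tangle of genus $g$. Since $\chi$ is a functor, $V(\bfD^\dagger \triangleright \chi(K'))$ sends $v(K,T)$ to $v(K' \ast K,T)$. So we must show that
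\begin{equation}\label{E:naturality}
 \theta(K' \ast K,T) = J(K') \circ \theta(K,T).
\end{equation}

Suppose first that $K'$ is a top tangle. Label its arcs by a list $X$, and let $Y$ be the resulting list of labels of the handles, as in Equation~\eqref{E:J_top}. The graph $(K' \ast K)_X \cup T$ is obtained from $K \cup T$ by replacing the $j$th arc with parallel strands of total label $Y_j$ and stacking $\underline{K}'_X$ on top. Therefore
\begin{align*}
 i_X \circ \theta(K' \ast K,T)
 &= F(\underline{K}'_X) \circ F(K_Y \cup T) \\
 &= F(\underline{K}'_X) \circ i_Y \circ \theta(K,T) \\
 &= i_X \circ J(K') \circ \theta(K,T).
\end{align*}
As $X$ is arbitrary, Equation~\eqref{E:naturality} holds in this case.

In general, $K'$ is obtained by closing the last $h$ arcs of a top tangle $\tilde{K}'$. Then $K' \ast K$ is obtained by closing the last $h$ arcs of $\tilde{K}' \ast K$. The new closed components are red in Equation~\eqref{E:theta}, so $F$ evaluates them with $\lambda$. By the first case and Equation~\eqref{E:J_Kirby},
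\begin{align*}
 \theta(K' \ast K,T)
 &= (\id \otimes \lambda^{\otimes h}) \circ \theta(\tilde{K}' \ast K,T) \\
 &= (\id \otimes \lambda^{\otimes h}) \circ J(\tilde{K}') \circ \theta(K,T) \\
 &= J(K') \circ \theta(K,T). \qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\begin{remark}
The last proof works for every diagram of $K'$ and every choice of $\tilde{K}'$. Since $\calC(G,-)$ is faithful, it also shows that Equations~\eqref{E:J_top} and \eqref{E:J_Kirby} do not depend on these choices and define a functor on $\KTan$. So the invariance of $J$, which is checked move by move in \cite[Appendix~C]{D26}, need not be assumed.
\end{remark}

\end{document}
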